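\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\ra}[1]{\overleftarrow{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{\bf A short martingale proof of the Aldous--Broder theorem\\
for general Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The steps by which a finite irreducible Markov chain first enters each state
form a spanning tree. The Aldous--Broder theorem, extended to non-reversible
chains by Hu, Lyons and Tang and by Fredes and Marckert, says that the law of
this tree is proportional to its weight under the reversed kernel. We prove it
in one page. For each tree we write down a bounded martingale which, up to
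constants, starts at the weight of the tree and ends at the indicator that the
chain has produced it. The proof needs no Markov chain on trees, no reversal of
trajectories, no enumeration of paths and no determinant.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite connected graph, possibly with loops, and let $M$ be
an irreducible Markov kernel on $V$ such that $M_{x,y}=0$ unless
$\{x,y\}\in E$. Write $\rho$ for its invariant distribution, which is positive,
and $\PP_r$ for the law of the chain $W=(W_n,n\geq0)$ with kernel $M$ started
at $r$. Almost surely, $W$ visits every vertex. A spanning tree $t$ of $G$
rooted at $r$ is written $(t,r)$. We describe it by its parent map
$p:V\setminus\{r\}\to V$, and its edges $(u,p(u))$ form the set $E(t,r)$.

\begin{defi}
The first entrance tree $T$ is the spanning tree rooted at $W_0$ in which the
parent of $u\neq W_0$ is the position of $W$ just before its first visit to
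$u$.
\end{defi}

\begin{theo}[Aldous \cite{Al90}, Broder \cite{Bro89}]\label{theo:AB}
If $M$ is reversible, then $\PP_r[T=(t,r)]$ is proportional to
$\rho_r^{-1}\prod_{e\in E(t,r)}M_e$.
\end{theo}

For the simple random walk the product does not depend on $t$, and $T$ is a
uniform spanning tree. Without reversibility, the edges have to be weighted by
the reversed kernel, that is, the Markov kernel $\ra M$ defined by
\begin{equation}\label{eq:rev}
\rho_y\,\ra M_{y,x}=\rho_x\,M_{x,y},\qquad x,y\in V.
\end{equation}

\begin{theo}[Hu, Lyons and Tang \cite{HLT}; Fredes and Marckert \cite{FM}]
\label{theo:main}
For every irreducible $M$ and every rooted spanning tree $(t,r)$,
\begin{equation}\label{eq:main}
\PP_r[T=(t,r)]=\frac{1}{Z\rho_r}\prod_{e\in E(t,r)}\ra M_e,
\qquad\text{where}\quad Z=\sum_{(t',r')}\ \prod_{e\in E(t',r')}\ra M_e
\end{equation}
is the total weight of all rooted spanning trees.
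\end{theo}

\noindent$\bullet$ The constant $Z$ depends on neither $t$ nor $r$. It is
positive, because $T$ itself has positive weight almost surely.\\
$\bullet$ Theorem \ref{theo:AB} is the case $\ra M=M$. If $W_0$ has law $\rho$,
the factor $1/\rho_r$ disappears from \eqref{eq:main}.\\
$\bullet$ In \cite{FM} the chain can cross every edge in both directions. We do
not assume this. Multiple edges are covered by Remark \ref{rem:multi}.
\medskip

This note gives a simpler proof of Theorem \ref{theo:main}. We know of four
earlier ones. The classical argument \cite{Al90,Bro89}, related to \cite{AT}
and adapted to general kernels in \cite[Section 3]{FM}, identifies the
stationary law of a Markov chain on rooted trees and then reverses time. Hu,
Lyons and Tang \cite{HLT} condition on the transition counts, count Eulerian
paths with the BEST theorem, and pass to the limiting frequencies. Fredes and
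Marckert \cite{FM} decompose covering paths into golf sequences and heaps of
cycles. Recently Zheng \cite{Zh} summed over the orders in which a given tree
can be discovered, using Green functions and a cofactor identity for forests.

Our starting point is that the product in \eqref{eq:main} is already a
probability: the probability that independent parents, drawn from $\ra M$, form
the tree $(t,r)$. We let the root follow the walker, and we stop prescribing
the parent of a vertex once it has been visited. This produces a martingale.

\subsection{Some recalls on random maps}

Let $\xi:V\to V$ be a random map whose values are independent, with
\[
\PP[\xi(y)=x]=\ra M_{y,x}.
\]
Let $C_x$ be the event that every orbit $u,\xi(u),\xi(\xi(u)),\dots$ passes
through $x$. The following observation underlies the proof of the Markov chain
tree theorem by Ventcel and Freidlin \cite{VF}. See \cite[Sections 1 and 3]{PT}
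for that proof and for the link with random maps, and \cite{FW} for a proof of
the same theorem using random graphs.

\begin{lem}\label{lem:cycle}
$(i)$ The event $C_x$ is determined by the values $\xi(u)$, $u\neq x$.\\
$(ii)$ It is the disjoint union of the events $C_y\cap\{\xi(y)=x\}$, $y\in V$.
\end{lem}

\begin{proof}
$(i)$ An orbit does not use $\xi(x)$ before it reaches $x$.
$(ii)$ Every orbit ends in a cycle, possibly of length one. So $C_x$ means that
$\xi$ has a single cycle and that $x$ lies on it. The event
$C_y\cap\{\xi(y)=x\}$ means that, in addition, $y$ is the predecessor of $x$ on
this cycle.
\end{proof}

\section{Martingale proof of Theorem \ref{theo:main}}

Fix a rooted spanning tree $(t,r)$ with parent map $p$.

\subsection{Step 1. A one-step identity}

For $x\in V$ and $U\subseteq V\setminus\{r\}$, set
\[
h(x,U)=\frac1{\rho_x}\,\PP\bigl[\,C_x,\ \xi=p\text{ on }U\,\bigr].
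\]
Think of $x$ as the position of the walker and of $U$ as the set of unvisited
vertices.

\begin{lem}\label{lem:step}
For all such $x$ and $U$,
\begin{equation}\label{eq:step}
h(x,U)=\sum_{y\,:\ y\notin U\text{ or }p(y)=x}
M_{x,y}\;h(y,U\setminus\{y\}).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:cycle}$(ii)$,
\[
\rho_x\,h(x,U)=\sum_{y\in V}
\PP\bigl[\,\xi(y)=x,\ C_y,\ \xi=p\text{ on }U\,\bigr].
\]
The term of index $y$ vanishes if $y\in U$ and $p(y)\neq x$. In any other term,
$U$ can be replaced by $U\setminus\{y\}$ without changing the event. The
condition $\xi(y)=x$ is then independent of the rest, by Lemma
\ref{lem:cycle}$(i)$. So the term equals
$\ra M_{y,x}\,\rho_y\,h(y,U\setminus\{y\})$, which is
$\rho_xM_{x,y}\,h(y,U\setminus\{y\})$ by \eqref{eq:rev}.
\end{proof}

For $U=\varnothing$, \eqref{eq:step} reads
$h(x,\varnothing)=\sum_yM_{x,y}h(y,\varnothing)$. The chain therefore cannot
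leave the set where $h(\cdot,\varnothing)$ is maximal, and by irreducibility
$h(\cdot,\varnothing)$ is a constant $c$.

\subsection{Step 2. The martingale}

Start the chain at $r$. Let $U_n=V\setminus\{W_0,\dots,W_n\}$, and let $A_n$ be
the event that each vertex $u\neq r$ visited by time $n$ was first entered from
$p(u)$. Then
\[
U_{n+1}=U_n\setminus\{W_{n+1}\},\qquad
A_{n+1}=A_n\cap\{W_{n+1}\notin U_n\text{ or }p(W_{n+1})=W_n\}.
\]
By the Markov property and \eqref{eq:step}, the process
\[
X_n=\one_{A_n}\,h(W_n,U_n)
\]
thus satisfies $\EE_r[X_{n+1}\mid W_0,\dots,W_n]=X_n$. It is bounded, since $h$
takes finitely many values.

\subsection{Conclusion: the two ends of the martingale}

If $\xi=p$ on $V\setminus\{r\}$, then every orbit follows $t$ to its root, and
$C_r$ holds. Hence
\[
X_0=h(r,V\setminus\{r\})=\frac1{\rho_r}\prod_{e\in E(t,r)}\ra M_e .
\]
From the cover time on, $U_n=\varnothing$ and $X_n=c\,\one_{\{T=(t,r)\}}$.
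Letting $n\to\infty$ in $X_0=\EE_r[X_n]$, we get by bounded convergence
\[
\prod_{e\in E(t,r)}\ra M_e=c\,\rho_r\,\PP_r[T=(t,r)].
\]
The constant $c=\PP[C_x]/\rho_x$ does not involve $(t,r)$, so summing over all
$(t,r)$ gives $c=Z$. This proves Theorem \ref{theo:main}.\hfill$\square$

\begin{rem}\label{rem:multi}
Suppose that a step from $x$ to $y$ may use one of several parallel edges $e$,
with probabilities $M_e$ that add up to $M_{x,y}$. Given the sequence of
vertices, the edges used at different steps are independent. Requiring the
first entrance to $u$ to use a given edge $e$ from $p(u)$ therefore multiplies
\eqref{eq:main} by $M_e/M_{p(u),u}$. This turns the factor $\ra M_{u,p(u)}$
into $\rho_{p(u)}M_e/\rho_u$, the weight of the reversed edge. So Theorem
\ref{theo:main} holds on multigraphs, with the same $Z$.
\end{rem}

\begin{rem}
A bounded martingale is the conditional expectation of its limit, so
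$X_n/Z=\PP_r[T=(t,r)\mid W_0,\dots,W_n]$. Since $\PP[C_x]=Z\rho_x$, we also
have $h(x,U)/Z=\PP[\xi=p\text{ on }U\mid C_x]$. This explains the choice of
$h$: when the walker is at $x$, the parents still to be assigned are
distributed as the values of $\xi$ conditioned on $C_x$.
\end{rem}

\section{Comparison with the classical argument}

The classical argument is the shortest of the earlier proofs. In the form given
in \cite[Section 3]{FM} (see also \cite[Section 4.4]{LP}), it has five parts:
\begin{itemize}\itemsep0pt
\item[$(a)$] introduce a stationary chain with kernel $\ra M$, indexed by
$\mathbb Z$;
\item[$(b)$] show that its last exit trees form a stationary Markov chain on
rooted spanning trees, and find the kernel of this chain;
\item[$(c)$] list the predecessors of a tree, and check the balance equation
for the tree weights;
\item[$(d)$] show that the chain on trees is irreducible, so that its
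stationary law is unique;
\item[$(e)$] reverse time, to turn last exits into first entrances.
\end{itemize}
Our proof shares one fact with it. The count in $(c)$ rests on closing a cycle
through the root, as Lemma \ref{lem:cycle} does, and Step 1 takes its place.
The other four parts are replaced by the maximum principle on $V$ and the
equality $X_0=\EE_r[X_n]$. The saving comes from the form of \eqref{eq:step}.
The balance equation ties together the probabilities of all the trees, and one
must show separately that the law of $T$ solves it and that no other law does.
Identity \eqref{eq:step} concerns a single target tree, and its right-hand side
is one step of the given chain, so iterating it computes the probability of
that tree.

Fixing the target tree and letting the visited set grow is also the scheme of
Zheng \cite{Zh}. That proof advances from one discovery to the next, which
requires Green functions, harmonic extensions and an induction on cofactors.
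Here we advance by a single step of the chain, and the orders of discovery,
which Fredes and Marckert \cite{FM} pointed to as the obstacle to a direct
proof, never have to be distinguished. To our knowledge, identity
\eqref{eq:step} with $U\neq\varnothing$ and the martingale $X_n$ have not been
used before. The case $U=\varnothing$ is the Markov chain tree theorem, with
the proof of \cite{VF}.

\begin{thebibliography}{10}
\small

\bibitem{Al90}
D.~J. Aldous.
\newblock The random walk construction of uniform spanning trees and uniform
labelled trees.
\newblock {\em SIAM J. Discrete Math.}, 3(4):450--465, 1990.

\bibitem{AT}
V.~Anantharam and P.~Tsoucas.
\newblock A proof of the Markov chain tree theorem.
\newblock {\em Statist. Probab. Lett.}, 8(2):189--192, 1989.

\bibitem{Bro89}
A.~Z. Broder.
\newblock Generating random spanning trees.
\newblock In {\em Proc. 30th FOCS}, pages 442--447, 1989.

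\bibitem{FW}
T.~I. Fenner and T.~H. Westerdale.
\newblock A random graph proof for the irreducible case of the Markov chain
tree theorem.
\newblock Technical report BBKCS-00-05, Birkbeck College, London, 2000.

\bibitem{FM}
L.~Fredes and J.-F. Marckert.
\newblock A combinatorial proof of Aldous--Broder theorem for general Markov
chains.
\newblock {\em Random Structures Algorithms}, 2023.
doi:10.1002/rsa.21101, arXiv:2102.08639.

\bibitem{HLT}
Y.~Hu, R.~Lyons, and P.~Tang.
\newblock A reverse Aldous--Broder algorithm.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 57(2):890--900,
2021.

\bibitem{LP}
R.~Lyons and Y.~Peres.
\newblock {\em Probability on Trees and Networks}.
\newblock Cambridge University Press, 2016.

\bibitem{PT}
J.~Pitman and W.~Tang.
\newblock Tree formulas, mean first passage times and Kemeny's constant of a
Markov chain.
\newblock {\em Bernoulli}, 24(3):1942--1972, 2018. arXiv:1603.09017.

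\bibitem{VF}
A.~D. Ventcel and M.~I. Freidlin.
\newblock On small random perturbations of dynamical systems.
\newblock {\em Russian Math. Surveys}, 25(1):1--55, 1970.

\bibitem{Zh}
H.~Zheng.
\newblock The order mass identity of rooted forests, with a direct proof of the
extended Aldous--Broder theorem.
\newblock arXiv:2610.13063, 2026.

\end{thebibliography}

\end{document}
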